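\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{pro}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Si}{\Sigma^{\infty}}
\newcommand{\Oi}{\Omega^{\infty}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Cat}{Cat}
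\DeclareMathOperator{\Seg}{Seg}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cre}{cr}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator*{\tfib}{tfib}
\DeclareMathOperator*{\colim}{colim}

\title{The Goodwillie tower of $(\infty,n)$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Harpaz, Nuiten and Prasma computed the linear approximation of the $\infty$-category of $(\infty,2)$-categories at an object $\CC$, and Kositsyn did the same for $(\infty,n)$-categories. We compute the derivatives of all orders. To an $(\infty,n)$-category $\CC$ we attach a unital $\infty$-operad, its twisted $n$-cell $\infty$-operad. Its algebras in spaces embed fully faithfully into retractive $(\infty,n)$-categories over $\CC$, and the embedding is an equivalence to infinite order. We express the $k$-th Goodwillie derivative of the identity as a finite limit, over the partitions of $k$ letters, built from the operations of this operad. We prove that the Taylor tower converges on objects with simply connected relative fibers, at an optimal rate. The formula for the derivatives extends to $(\infty,\omega)$-categories. As an application, we compute derivatives at a poset in terms of chromatic polynomials.
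\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The coefficients for the Quillen cohomology of an object $X$ in a presentable $\infty$-category $\D$ form the \textbf{tangent $\infty$-category} $\T_X\D=\Sp(\D_{/X})$. For higher categories these coefficients have a concrete description. Harpaz, Nuiten and Prasma \cite{HNP19} proved that the tangent $\infty$-category at an $(\infty,2)$-category $\CC$ consists of diagrams of spectra on a twisted $2$-cell $\infty$-category, and that the cotangent complex is the constant diagram $\bS[-2]$. They had treated $(\infty,1)$-categories in \cite{HNP18}. Kositsyn \cite{Kos25} has since described the tangent $\infty$-categories of $\Cat_n$, the $\infty$-category of $(\infty,n)$-categories, for every finite $n$.

In Goodwillie's calculus \cite{Goo03}, these theorems describe the first stage of a tower. Let
\[ \X(\CC)=(\Cat_n)_{\CC//\CC} \]
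be the $\infty$-category of retractive objects $\CC\to E\to\CC$. The identity functor of $\X(\CC)$ has a Taylor tower $E\to\cdots\to P_2E\to P_1E=\Oi\Si E$. Its $k$-th layer is governed by a symmetric multilinear functor $\partial_k$ on $\T_\CC\Cat_n$, the \textbf{$k$-th derivative}. The higher derivatives carry the nonlinear information, such as Whitehead products, that stabilization discards.

The aim of this paper is to compute $\partial_k$ for all $k$, $n$ and $\CC$, and to prove convergence of the tower for finite $n$. To do so we enlarge the twisted cell category to a unital $\infty$-operad $\Tw_n^\otimes(\CC)$, the \textbf{twisted $n$-cell $\infty$-operad}. Its colors are the $n$-cells of $\CC$. Informally, an operation $(\sigma_1,\dots,\sigma_k)\to\sigma$ is an expression of $\sigma$ as a composite with one marked occurrence of each $\sigma_i$. The unary operations form an $\infty$-category $\Tw_n(\CC)$.

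In any unital $\infty$-operad $Q$ one can forget inputs by composing with nullary operations. Let $\Pi_k$ be the poset of partitions of $\{1,\dots,k\}$, with arrows from coarser to finer partitions. We define the \textbf{spectrum of primitive operations} as the total fiber
\begin{equation}\label{e:prim}
\Prim_k(Q)(\sigma_1,\dots,\sigma_k;\sigma)=\tfib_{\pi\in\Pi_k}\ \Si_+\prod_{b\in\pi}Q\big((\sigma_i)_{i\in b};\sigma\big).
\end{equation}
For a cell $c$ of $\CC$ and $E\in\X(\CC)$, the \textbf{relative fiber} $R_cE$ is the pointed space of lifts of $c$ to $E$ that agree with the section on the boundary of $c$. Our main result is the following.

\begin{thm}\label{t:main}
Let $1\le n<\infty$, let $\CC$ be an $(\infty,n)$-category and let $Q=\Tw_n^\otimes(\CC)$.
\begin{enumerate}
\item The relative fibers over $n$-cells define a functor $R\colon\X(\CC)\to\Alg_Q(\cS)$ with a fully faithful left adjoint $B$. The image of $B$ consists of the objects whose relative fibers in dimensions $<n$ are connected. The counit $BR\to\Id$ is a $P_k$-equivalence for every $k$.
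\item The functor $R$ induces an equivalence $\T_\CC\Cat_n\simeq\Fun(\Tw_n(\CC),\Sp)$, which sends the cotangent complex to the constant diagram $\bS[-n]$.
\item For every $k\ge1$ there is a natural $\Sigma_k$-equivariant equivalence
\[ \partial_k(M_1,\dots,M_k)\simeq\Prim_k(Q)\otimes_{\Tw_n(\CC)^k}(M_1\boxtimes\cdots\boxtimes M_k). \]
\item Suppose that the relative fibers of $E$ are connected in dimensions $<n$ and $r$-connected in dimension $n$, where $r\ge1$. Then $E\simeq\lim_kP_kE$, and $R_\sigma E\to R_\sigma P_kE$ is $((k+1)r+1)$-connected for every $n$-cell $\sigma$.
\end{enumerate}
\end{thm}

For every $n$, the estimate in (4) is optimal and convergence can fail for $r=0$ (Example~\ref{x:sharp}). The computation of the derivatives passes to infinite dimension. We call the spectrum-valued functor $\Prim_k(Q)$ in (3) the \textbf{kernel} of $\partial_k$, and write $\rho_k$ for the reduced permutation representation of $\Sigma_k$.

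\begin{thm}\label{t:omega}
Let $\CC$ be an $(\infty,\omega)$-category and $\CC_n$ its maximal sub-$(\infty,n)$-category. Identity cells define functors $\Tw_n(\CC_n)\to\Tw_{n+1}(\CC_{n+1})$, whose colimit we denote by $\Tw_\omega(\CC)$. There is an equivalence $\T_\CC\Cat_\omega\simeq\Fun(\Tw_\omega(\CC),\Sp)$ under which, for every $k\geq 1$, the kernel of $\partial_k$ is
\[ \colim_n\ \Sigma^{-n\rho_k}\Prim_k\big(\Tw_n^\otimes(\CC_n)\big). \]
\end{thm}

The operad and the embedding are constructed in \S\ref{s:operad}. In \S\ref{s:main} we prove the derivative formula and the convergence theorem for algebras in spaces over an arbitrary unital $\infty$-operad (Theorem~\ref{t:operad}), and deduce both results above. One step, a formula for multilinearized cross effects, is postponed to \S\ref{s:primitives}. In \S\ref{s:posets} we apply the theorem to posets.

Part (2) of Theorem~\ref{t:main} is the first-order statement. The description of the tangent $\infty$-category by diagrams of spectra is due to \cite{HNP18,HNP19,Kos25}; we reprove it because our indexing category is built differently. For $\CC=\ast$, parts (3) and (4) concern the tower of the identity on spaces, studied by Goodwillie \cite{Goo03}, Johnson \cite{Joh95} and Arone--Mahowald \cite{AM99}. Blans and Blom \cite{BB26} determine the derivatives of the identity, with their operad structure, in several other settings.

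Several of our ideas have antecedents. Burkin \cite{Bur21} defined twisted arrow operads for algebras over operads in sets. The passage from $\Theta_n$ to an operad extends Barwick's description of $\EE_n$-monoids \cite{Bar18} and uses work of Chu and Haugseng \cite{CH22}. Formula \eqref{e:prim} is a derived, colored form of the primitive part of a Hopf operad in the sense of Livernet and Patras \cite{LP08}. Recovering unstable derivatives from stable ones by a cobar construction is an idea of Arone and Ching \cite{AC11}; see also \cite{Cla20}. The view of a Taylor tower as an approximation to an $\infty$-category is due to Heuts \cite{Heu21}.

We leave three things open. We compute the derivatives as symmetric multilinear functors and do not describe their operad structure. We prove convergence only for finite $n$. Finally, we do not compare $\Tw_n(\CC)$ directly with the indexing categories of \cite{HNP19,Kos25}, although (2) shows that they have equivalent $\infty$-categories of spectrum-valued diagrams.

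\section{Recollections}

A space is $r$-connected if its homotopy groups vanish in degrees $\le r$. A map is $m$-connected if its fibers are $(m-1)$-connected. A spectrum is $m$-connective if its homotopy groups vanish in degrees $<m$.

\subsection{Segal $\Theta_n$-spaces}

The objects $\theta$ of Joyal's category $\Theta_n$ are the free strict $n$-categories on certain globular sets. The \textbf{cells} of $\theta$ are the elements of this globular set, that is, the inert maps $D_j\to\theta$ from the walking $j$-cell. Those with $j=n$ are the \textbf{top cells}. A presheaf of spaces $E$ on $\Theta_n$ is \textbf{Segal} if $E(\theta)$ is the limit of the values of $E$ on the cells of $\theta$.

We write $\Seg_n$ for the Segal presheaves, $\Cat_n\subseteq\Seg_n$ for the complete ones \cite{Rez10}, and $L\colon\Seg_n\to\Cat_n$ for completion. The $\infty$-category $\Cat_n$ is Cartesian closed, compactly generated, and closed under limits and filtered colimits of presheaves. Restriction along $u\colon\Theta_{n-1}\hookrightarrow\Theta_n$ gives the core functor $\Cat_n\to\Cat_{n-1}$. We set $\Cat_\omega=\lim_n\Cat_n$, the limit along the core functors.

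Write $\sk\theta=u_!u^*\theta$. For $E\in\Seg_n$ and $\beta\colon\partial D_j\to E$, let $\Hom_E(\beta)\in\Seg_{n-j}$ be the iterated mapping object. Its objects are the $j$-cells with boundary $\beta$. We use two standard facts.
\begin{enumerate}
\item[(S1)] For $E\in\Seg_n$, the space $\Map(\sk\theta,E)$ is the limit of the values of $E$ on the cells of $\theta$ of dimension $<n$. Indeed, $u^*\theta$ is the nerve of the free strict $(n-1)$-category on these cells. By the formula for the free Segal object \cite[\S3]{Hau18}, it is also the free Segal $\Theta_{n-1}$-space on them.
\item[(S2)] The map $E\to LE$ is surjective on components of the spaces of objects, and $\Hom_{LE}(x,y)$ is the completion of $\Hom_E(x,y)$. A map in $\Cat_n$ which is surjective on components of objects and an equivalence on all mapping objects is an equivalence. See \cite[\S\S5--6]{GH15}, and \cite{Hau18} for the comparison of models.
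\end{enumerate}

Let $\CC\in\Cat_n$ and let $E\in(\Seg_n)_{\CC//\CC}$ have section $s$. For a map of presheaves $z\colon Z\to\CC$, let $E_z$ be the space of lifts of $z$ to $E$, pointed by $sz$. For a cell $c\colon D_j\to\CC$ we then have
\[ R_cE=\fib(E_c\to E_{\partial c}). \]
Equivalently, $R_cE$ is the fiber over $c$ of the map from the objects of $\Hom_E(s\partial c)$ to the objects of $\Hom_\CC(\partial c)$. The functor $R_c$ preserves limits and filtered colimits.

\begin{lem}\label{l:identity}
For $E\in\X(\CC)$ and a cell $c$ of dimension $<n$, the natural map $\Omega R_cE\to R_{\id_c}E$ is an inclusion of components. Hence it is an equivalence on spectrum objects of $\X(\CC)$.
\end{lem}
\begin{proof}
By completeness, the loops at $sc$ in the space of objects of $\Hom_E(s\partial c)$ form a union of components of the space of cells $sc\to sc$. The same holds in $\CC$, and we pass to fibers. An inclusion of components becomes an equivalence after looping, which gives the last assertion.
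\end{proof}

\subsection{Unital operads}\label{s:unital}

An $\infty$-operad $Q$ is \textbf{unital} if all spaces of nullary operations $Q(\emptyset;\sigma)$ are contractible. Write $Q_1$ for its underlying $\infty$-category and $\Alg_Q=\Alg_Q(\cS)$. The $\infty$-category $\Alg_Q$ is pointed and compactly generated, and its limits and sifted colimits are computed colorwise. Evaluation at a color $\sigma$ has a left adjoint $F_\sigma\colon\cS_*\to\Alg_Q$.

For colors $\sigma_1,\dots,\sigma_k$ and sets $J_1,\dots,J_k$, the formula for free algebras \cite[\S3.1.3]{HA} reads
\begin{equation}\label{e:free}
\Big(\coprod_iF_{\sigma_i}(J_{i+})\Big)(\sigma)\simeq\coprod_{m\in\NN^k}\Big(Q(\sigma^m;\sigma)\times\prod_iJ_i^{m_i}\Big)_{h\Sigma_m}.
\end{equation}
Here $\sigma^m$ is the list in which $\sigma_i$ is repeated $m_i$ times, and $\Sigma_m=\prod_i\Sigma_{m_i}$. We call $m$ the \textbf{degree} and put $|m|=\sum_i m_i$.

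Algebras over a unital $\infty$-operad in a coCartesian $\infty$-operad $\D^{\amalg}$ are the same as functors $Q_1\to\D$ \cite[2.4.3.9]{HA}. Finite products of spectra are coproducts, so
\begin{equation}\label{e:stab}
\Sp(\Alg_Q)\simeq\Alg_Q(\Sp^\times)\simeq\Fun(Q_1,\Sp).
\end{equation}
Under this equivalence $\Si F_\sigma(S^0)$ is the diagram $h_\sigma=\Si_+\Map_{Q_1}(\sigma,-)$.

\subsection{Taylor towers}\label{s:calculus}

We use \cite{Goo03} and \cite[\S\S6.1--6.2]{HA}. Let $F$ be a reduced functor between pointed compactly generated $\infty$-categories which preserves filtered colimits. The fiber of $P_kF\to P_{k-1}F$ is
\[ D_kF(X)\simeq\Oi\big(\partial_kF(\Si X,\dots,\Si X)_{h\Sigma_k}\big). \]
The symmetric functor $\partial_kF$ between the stabilizations preserves colimits in each variable. It is characterized by the property that $\Oi\partial_kF(\Si X_1,\dots,\Si X_k)$ is the multilinearization of the $k$-th cross effect of $F$. We omit $F$ when it is the identity.

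Derivatives commute with filtered colimits of functors. The maps $P_kF\to P_{k-1}F$ are naturally principal fibrations \cite[6.1.2.4]{HA}, so a natural transformation inducing equivalences on all derivatives is a $P_k$-equivalence for every $k$. If $\ell$ preserves colimits and $g$ preserves limits and filtered colimits, then the construction of $P_k$ gives
\begin{equation}\label{e:transport}
P_k(gF\ell)\simeq g\,P_k(F)\,\ell,\qquad\partial_k(gF\ell)\simeq g\,\partial_kF(\ell-,\dots,\ell-).
\end{equation}
In the second formula $g$ and $\ell$ denote the induced functors on stabilizations.

A symmetric functor $T\colon\Fun(I,\Sp)^k\to\Fun(I,\Sp)$ which preserves colimits in each variable is determined by its \textbf{kernel}
\[ W(\sigma_1,\dots,\sigma_k;\sigma)=T(h_{\sigma_1},\dots,h_{\sigma_k})(\sigma). \]
This is a $\Sigma_k$-equivariant functor $(I^\op)^k\times I\to\Sp$, and $T(M_1,\dots,M_k)$ is the coend $W\otimes_{I^k}(M_1\boxtimes\cdots\boxtimes M_k)$.

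\section{The twisted $n$-cell $\infty$-operad}\label{s:operad}

Fix $1\le n<\infty$ and $\CC\in\Cat_n$. A map $\varphi\colon\theta'\to\theta$ in $\Theta_n$ sends each top cell of $\theta'$ to a composite of cells of $\theta$. Each top cell of $\theta$ occurs in at most one of these composites. Taking top cells therefore defines a functor $\Theta_n^\op\to\Fin_*$. It makes $\Theta_n^\op$ a Cartesian pattern with elementary object $D_n$ \cite[\S3]{CH22}.

The left fibration
\[ \Gamma(\CC)=(\Theta_{n/\CC})^\op\longrightarrow\Theta_n^\op \]
inherits the structure of a Cartesian pattern. Its objects are the pasting diagrams $x\colon\theta\to\CC$, and its elementary objects are the $n$-cells of $\CC$. A \textbf{$\Gamma(\CC)$-monoid} is a functor on $\Gamma(\CC)$ whose value at $x$ is, via the inert maps, the product of its values at the top cells of $x$. By \cite[Proposition 5.1]{CH22}, such monoids in an $\infty$-category $\D$ with finite products are the same as functors $\Gamma(\CC)\to\D^\times$ over $\Fin_*$ which preserve inert maps.

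\begin{defn}
The \textbf{twisted $n$-cell $\infty$-operad} $\Tw_n^\otimes(\CC)$ is the initial unital $\infty$-operad equipped with a functor from $\Gamma(\CC)$ over $\Fin_*$ which preserves inert maps. Its underlying $\infty$-category is denoted by $\Tw_n(\CC)$.
\end{defn}

To construct it, take a fibrant replacement $O$ of the $\infty$-preoperad $\Gamma(\CC)$ \cite[2.1.4.6]{HA} and form the tensor product $O\otimes\EE_0$, which is its unital reflection \cite[2.3.1.9]{HA}. The construction is natural in $\CC$. The full suboperad spanned by the $n$-cells also receives $\Gamma(\CC)$, so every color is equivalent to an $n$-cell. For the rest of this section we write $Q=\Tw_n^\otimes(\CC)$.

\begin{rem}
The unary part has an explicit presentation. Consider the $\infty$-category of triples $(\theta,x,e)$, with $x\colon\theta\to\CC$ and $e$ a top cell of $\theta$. A morphism $(\theta,x,e)\to(\theta',x',e')$ is a map $\varphi\colon\theta'\to\theta$ over $\CC$ such that $e$ occurs in $\varphi(e')$. Then $\Tw_n(\CC)$ is its localization at the morphisms with $\varphi$ inert. Indeed, by \cite[2.4.3.1 and 2.4.3.9]{HA}, functors from either one to $\D$ are the same as operad maps $Q\to\D^\amalg$.
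\end{rem}

\subsection{Algebras as $(\infty,n)$-categories}

Let $\A(\CC)\subseteq(\Seg_n)_{\CC//\CC}$ be spanned by the objects $A$ for which $u^*A\to u^*\CC$ is an equivalence.

\begin{lem}
There is an equivalence $\A(\CC)\simeq\Alg_Q$ under which the value of $A$ at an $n$-cell $\sigma$ is $A_\sigma=R_\sigma A$.
\end{lem}
\begin{proof}
Sending $A$ to $x\mapsto A_x$ identifies retractive presheaves over $\CC$ with functors $\Gamma(\CC)\to\cS_*$. Since $\CC$ is Segal, $A$ is Segal if and only if $A_x$ is the limit of the values at the cells of $x$. When the values at cells of dimension $<n$ are contractible, this limit is the product over the top cells. Conversely, a monoid has contractible value at any $x$ without top cells.

Thus $\A(\CC)$ consists of the $\Gamma(\CC)$-monoids in $\cS_*$. These are the $O$-algebras in $\cS_*=\Alg_{\EE_0}(\cS)$, that is, the algebras in $\cS$ over $O\otimes\EE_0$.
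\end{proof}

We say that $E\in\X(\CC)$ is \textbf{connected below $n$} if $R_cE$ is connected for all cells $c$ of dimension $<n$. A map with a section has connected fibers exactly when the section is surjective on components. So the condition says that $\Hom_\CC(\beta)\to\Hom_E(s\beta)$ is surjective on components of objects for every $\beta\colon\partial D_j\to\CC$ with $j<n$.

\begin{lem}\label{l:detect}
Let $f\colon E'\to E$ be a map in $\X(\CC)$ between objects connected below $n$. If $R_\sigma f$ is an equivalence for all $n$-cells $\sigma$, then $f$ is an equivalence.
\end{lem}
\begin{proof}
We show by descending induction on $j$ that $\Hom_{E'}(s\beta)\to\Hom_E(s\beta)$ is an equivalence for every $\beta\colon\partial D_j\to\CC$. For $j=n$ this is a map of spaces over $\Hom_\CC(\beta)$, and the maps on fibers are the $R_\sigma f$.

For $j<n$, every object on either side comes from $\Hom_\CC(\beta)$ up to equivalence. The map is therefore surjective on components of objects, and it is an equivalence on mapping objects by induction. Now apply (S2). The case $j=0$ is the lemma.
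\end{proof}

\begin{pro}\label{p:embed}
Completion defines a fully faithful functor $B\colon\Alg_Q\simeq\A(\CC)\to\X(\CC)$, whose image consists of the objects connected below $n$. It has a right adjoint $R$ which preserves filtered colimits. As a $\Gamma(\CC)$-monoid, $RE$ is given by
\begin{equation}\label{e:R}
RE(x\colon\theta\to\CC)=\fib\big(E_x\to E_{x|\sk\theta}\big).
\end{equation}
In particular $RE(\sigma)=R_\sigma E$.
\end{pro}
\begin{proof}
Let $E\in(\Seg_n)_{\CC//\CC}$. By (S1), the map in \eqref{e:R} is a base change of the product of the maps $E_\sigma\to E_{\partial\sigma}$ over the top cells $\sigma$ of $x$. Hence \eqref{e:R} defines a monoid $RE$, and $R$ preserves filtered colimits.

As a functor $\Gamma(\CC)\to\cS_*$, the monoid $RE$ is the fiber of the map from $E$ to the right Kan extension of its restriction to $(\Theta_{n-1/\CC})^\op$. An object $A\in\A(\CC)$ restricts to zero there, so $\Map(A,RE)\simeq\Map(A,E)$. As $\CC$ is complete, $L$ is left adjoint to the inclusion of $\X(\CC)$ into $(\Seg_n)_{\CC//\CC}$. Composing the two adjunctions gives $B\dashv R$.

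Let $A\in\A(\CC)$ and $\beta\colon\partial D_j\to\CC$. By iterating (S2), $\Hom_{LA}(s\beta)$ is the completion of $\Hom_A(s\beta)$. For $j=n$ these are spaces and completion does nothing. So the unit $A\to RBA$ is an equivalence, and $B$ is fully faithful. For $j<n$, the objects of $\Hom_A(s\beta)$ are those of $\Hom_\CC(\beta)$, and they surject onto the components of objects of the completion. So $BA$ is connected below $n$.

Finally, the counit $BRE\to E$ becomes an equivalence after applying $R$. If $E$ is connected below $n$, it is an equivalence by Lemma~\ref{l:detect}.
\end{proof}

Given $n$-cells $\sigma_1,\dots,\sigma_k$, let $\CC[x_1,\dots,x_k]$ be obtained from $\CC$ by freely attaching an $n$-cell $x_i$ parallel to each $\sigma_i$. It retracts onto $\CC$ via $x_i\mapsto\sigma_i$.

\begin{cor}\label{c:contexts}
The space $Q(\sigma_1,\dots,\sigma_k;\sigma)$ is the union of the components of degree $(1,\dots,1)$ in $R_\sigma\CC[x_1,\dots,x_k]$, that is, those in which each $x_i$ occurs exactly once.
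\end{cor}
\begin{proof}
Both $\CC[x_1,\dots,x_k]$ and $B(\coprod_iF_{\sigma_i}S^0)$ corepresent $\prod_iR_{\sigma_i}$. Apply $RB\simeq\Id$ and \eqref{e:free}.
\end{proof}

\subsection{Examples}

\begin{example}\label{x:one}
Let $n=1$, and present $\CC$ by a simplicial category. Since the model structure on simplicial categories is left proper, $\CC[x_1,\dots,x_k]$ is obtained by adjoining free arrows, and its mapping spaces are spaces of words. Hence $Q(f_1,\dots,f_k;f)$ is the disjoint union, over $\tau\in\Sigma_k$, of the spaces of factorizations
\[ f\simeq g_k\circ f_{\tau(k)}\circ g_{k-1}\circ\cdots\circ g_1\circ f_{\tau(1)}\circ g_0. \]
For $k=1$ these are the mapping spaces of the twisted arrow category.
\end{example}

\begin{example}\label{x:point}
For $\CC=\ast$, the $\Gamma(\ast)$-monoids are the $\EE_n$-monoids by \cite{Bar18}; see \cite[\S3]{CH22}. Comparing free algebras, the space of $k$-ary operations is $\EE_n(k)$. In particular $\Tw_n(\ast)\simeq\ast$.

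More generally, let $\CC$ be the $n$-fold delooping of an $\EE_n$-monoid $A$. Then $Q(a_1,\dots,a_k;a)$ is the degree $(1,\dots,1)$ part of the fiber over $a$ of the map $A\amalg\mathrm{Free}_{\EE_n}(x_1,\dots,x_k)\to A$ sending $x_i$ to $a_i$. For $k=1$ and $n=2$, this is the description by the enveloping monoid found in \cite[\S3.1]{HNP19}.
\end{example}

\section{The Taylor tower of $(\infty,n)$-categories}\label{s:main}

The main work of this section concerns an arbitrary unital $\infty$-operad. Connectivity of algebras and their maps is understood colorwise.

\begin{thm}\label{t:operad}
Let $Q$ be a unital $\infty$-operad.
\begin{enumerate}
\item Under \eqref{e:stab}, the kernel of the $k$-th derivative of the identity of $\Alg_Q$ is $\Prim_k(Q)$.
\item If $A\in\Alg_Q$ is $r$-connected with $r\ge1$, then $A\to P_kA$ is $((k+1)r+1)$-connected.
\end{enumerate}
\end{thm}

We prove (1) in \S\ref{s:derivatives} and (2) in \S\ref{s:convergence}. In \S\ref{s:proof} we carry both statements over to $\X(\CC)$, and in \S\ref{s:omega} we let $n$ tend to infinity.

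\subsection{The derivatives}\label{s:derivatives}

Let $K=\{1,\dots,k\}$. For $X=(X_i)\in\cS_*^K$ and $S\subseteq K$, let $X_S$ be the retract of $X$ in which $X_i$ is replaced by a point for $i\notin S$.

For $\Psi\colon\cS_*^K\to\Sp$, let $\overline\Psi(X)$ be the total cofiber of the cube $S\mapsto\Psi(X_S)$ of inclusions. Define the \textbf{multilinear coefficient}
\[ \lambda\Psi=\colim_m\Sigma^{-mk}\,\overline\Psi(S^m,\dots,S^m). \]
This is the value at $(S^0,\dots,S^0)$ of the multilinearization of $\overline\Psi$, and it receives a natural map from $\Psi(S^0,\dots,S^0)$. It has the following properties.
\begin{enumerate}
\item[(L1)] The functor $\lambda$ preserves colimits and finite limits. It depends only on the values on tuples of simply connected spaces, and it kills functors which are independent of some variable.
\item[(L2)] If $\Psi'$ and $\Psi''$ both vanish whenever $X_i=\ast$, for the same $i$, then $\lambda(\Psi'\otimes\Psi'')=0$.
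\item[(L3)] For functors of disjoint sets of variables, $\lambda(\Psi'\boxtimes\Psi'')\simeq\lambda\Psi'\otimes\lambda\Psi''$, compatibly with the maps from the values at $S^0$.
\end{enumerate}
Properties (L1) and (L3) follow from the formula. Property (L2) holds because the diagonal of a functor which is reduced in each of two variables has trivial linearization \cite[6.1.3.10]{HA}.

Now let $G\colon\cS_*^K\to\cS_*$ satisfy $G(\ast,\dots,\ast)=\ast$. Its cross effect $\cre G(X)$ is the total fiber of the cube $S\mapsto G(X_S)$ of projections. For $\pi\in\Pi_k$ put
\[ G_\pi(X)=\prod_{b\in\pi}G(X_b). \]
This is the limit of $G(X_S)$ over the subsets $S$ contained in a block of $\pi$, so it is a functor of $\pi$. The total fiber of a diagram $Z\colon\Pi_k\to\Sp$ is the fiber of $Z(\{K\})\to\lim_{\pi\ne\{K\}}Z(\pi)$. Define
\[ \cP G=\tfib_{\pi\in\Pi_k}\Si G_\pi. \]
Since $(\cre G)_\pi=\ast$ for $\pi\ne\{K\}$, we have $\cP(\cre G)=\Si\cre G$. The following is proved in \S\ref{s:primitives}.

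\begin{pro}\label{p:primitives}
Suppose that $G$ sends tuples of simply connected spaces to simply connected spaces. Then $\cre G\to G$ induces an equivalence
\[ \lambda(\Si\cre G)\xrightarrow{\ \simeq\ }\lambda(\cP G)\simeq\tfib_{\pi\in\Pi_k}\lambda(\Si G_\pi). \]
\end{pro}

Fix colors $\sigma_1,\dots,\sigma_k,\sigma$ of $Q$, and from now on let
\[ G(X)=\Big(\coprod_iF_{\sigma_i}X_i\Big)(\sigma). \]
This functor preserves sifted colimits.

Colorwise $r$-truncation preserves products, so it is a left adjoint on $\Alg_Q$. The $r$-connected algebras are those that it sends to zero. They are therefore closed under colimits, and they include $F_\sigma X$ when $X$ is $r$-connected. In particular, Proposition~\ref{p:primitives} applies to $G$.

Write $\sigma_b=(\sigma_i)_{i\in b}$. By \eqref{e:free}, the space $\prod_{b\in\pi}Q(\sigma_b;\sigma)$ is a union of components of $G_\pi(S^0,\dots,S^0)$. The maps of the diagram $\pi\mapsto G_\pi$ preserve these components and act on them by inserting nullary operations. We take this as the precise definition of the diagram in \eqref{e:prim}. It is natural in $(\sigma_i)\in(Q_1^\op)^k$, in $\sigma\in Q_1$ and in permutations of $K$.

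\begin{lem}\label{l:coefficient}
The composite $\Si_+Q(\sigma_K;\sigma)\to\Si_+G(S^0,\dots,S^0)\to\lambda(\Si_+G)$ is an equivalence.
\end{lem}
\begin{proof}
For a tuple $X$ of finite pointed sets, let $G^{\le d}(X)$ be the union of the components of \eqref{e:free} with $|m|\le d$. A pointed map sends a generator to a generator or to the base point, so $G^{\le d}$ is a subfunctor.

The operad action gives natural maps
\[ \Big(Q(\sigma^m;\sigma)\times\prod_iX_i^{m_i}\Big)_{h\Sigma_m}\longrightarrow G^{\le|m|}(X). \]
The components on which some coordinate is the base point land in $G^{\le|m|-1}$. By \eqref{e:free}, the remaining components map by an equivalence onto the part of degree $m$. Hence for $d\ge1$
\[ \Si\big(G^{\le d}/G^{\le d-1}\big)(X)\simeq\bigoplus_{|m|=d}\Big(\Si_+Q(\sigma^m;\sigma)\otimes\bigotimes_i(\Si X_i)^{\otimes m_i}\Big)_{h\Sigma_m}. \]

Pointed spaces are freely generated by finite pointed sets under sifted colimits. So the filtration, this formula and the identity $G=\colim_dG^{\le d}$ extend to all tuples $X$. By (L1), $\lambda$ kills the constant functor $\Si_+G^{\le0}$ and the summands with some $m_i=0$. By (L2) it kills those with some $m_i\ge2$. On the one remaining summand, $m=(1,\dots,1)$, the map in the statement is the identity of $\Si_+Q(\sigma_K;\sigma)$.
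\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:operad}(1)]
Let $W$ be the kernel. Evaluation at $\sigma$ preserves limits and filtered colimits, and $\Si F_{\sigma_i}X_i=h_{\sigma_i}\otimes X_i$. By \S\ref{s:calculus}, the multilinearization of $\cre G$ is therefore $\Oi H$, where
\[ H(X)=W(\sigma_K;\sigma)\otimes\Si X_1\otimes\cdots\otimes\Si X_k. \]
Composition with $\Oi$ is an equivalence between multilinear functors to $\Sp$ and to $\cS_*$. So $H$ corepresents $Z\mapsto\Map(\cre G,\Oi Z)$ on multilinear functors $Z$. The multilinearization of $\Si\cre G$ corepresents the same functor. Thus $W(\sigma_K;\sigma)\simeq\lambda(\Si\cre G)$.

Apply Lemma~\ref{l:coefficient} to each block of $\pi$ and use (L3). This shows that the natural map
\[ \Si_+\prod_{b\in\pi}Q(\sigma_b;\sigma)\longrightarrow\lambda(\Si_+G_\pi)\simeq\lambda(\Si G_\pi) \]
is an equivalence. Proposition~\ref{p:primitives} now gives $W(\sigma_K;\sigma)\simeq\Prim_k(Q)(\sigma_K;\sigma)$. Every map used is natural in the colors and in permutations of $K$, so this is an equivalence of equivariant kernels.
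\end{proof}

\subsection{Convergence}\label{s:convergence}

Write $N_k(A)=\partial_k(\Si A,\dots,\Si A)_{h\Sigma_k}$, so that $D_kA=\Oi N_k(A)$.

\begin{lem}\label{l:layers}
If $A$ is $r$-connected with $r\ge0$, then $N_k(A)$ is $(kr+1)$-connective and $P_kA$ is $r$-connected. The functor $P_k$ preserves sifted colimits of connected algebras.
\end{lem}
\begin{proof}
If $M$ is a diagram of $r$-truncated spectra, then $\Map(\Si A,M)=\Map(A,\Oi M)$ is contractible. So $\Si A$ is $(r+1)$-connective. A strictly increasing chain in $\Pi_k$ has at most $k-1$ arrows, so $\Prim_k(Q)$ is $(1-k)$-connective. By Theorem~\ref{t:operad}(1), $N_k(A)$ is then $(k(r+1)+1-k)$-connective, which is the first claim. The claim about the connectivity of $P_kA$ follows by induction from the fiber sequences $D_kA\to P_kA\to P_{k-1}A$.

The functor $N_k$ preserves sifted colimits, and $\Oi$ preserves sifted colimits of connective spectra. Sifted colimits of spaces preserve fiber sequences with connected bases; for geometric realizations see \cite[5.5.6.17]{HA}. The last assertion therefore follows by the same induction.
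\end{proof}

\begin{lem}\label{l:stable}
Let $\Psi\colon\cS_*\to\Sp$ preserve sifted colimits and take connective values. If $P_k\Psi=0$, then $\Psi(S^1)$ is $(k+1)$-connective.
\end{lem}
\begin{proof}
The functors satisfying the first two conditions form the $\infty$-category $\Fun(\Fin_*,\Sp_{\ge0})$. It is generated under colimits by the functors $X\mapsto\Si_+X^j$, and hence by the homogeneous functors $X\mapsto\Si X^{\wedge i}$, $i\geq 0$. For each of these the fiber of $\Psi(S^1)\to P_k\Psi(S^1)$ is $(k+1)$-connective: it is zero if $i\le k$ and $\bS[i]$ otherwise. This property is preserved by colimits, because $P_k$ commutes with colimits of spectrum-valued functors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:operad}(2)]
We first show that $A\to P_kA$ is $k$-connected for every simply connected $A$. By Lemma~\ref{l:layers}, the simply connected algebras with this property are closed under sifted colimits.

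On simply connected algebras, the functors $A\mapsto\Omega^2A(\sigma)$ are jointly conservative and preserve sifted colimits. Their corepresenting objects $F_\sigma S^2$ are thus compact projective generators \cite[4.7.3.18]{HA}. So it suffices to treat $A=\Phi(S^1)$, where
\[ \Phi(X)=F_{\sigma_1}(\Sigma X)\amalg\cdots\amalg F_{\sigma_m}(\Sigma X). \]

Fix a color $\sigma$, and put $G'(X)=\Phi(X)(\sigma)$ and $G''(X)=(P_k\Phi(X))(\sigma)$. The functor $\Phi$ preserves colimits and takes connected values. Hence $G''=P_kG'$ by \eqref{e:transport}, and both $G'$ and $G''$ preserve sifted colimits by Lemma~\ref{l:layers}.

Composition with $\Si$ preserves $P_k$-equivalences, since its right adjoint preserves $k$-excisive functors. So the cofiber $\Psi$ of $\Si G'\to\Si G''$ satisfies $P_k\Psi=0$. By Lemma~\ref{l:stable}, $\Psi(S^1)$ is $(k+1)$-connective. The spaces $G'(S^1)$ and $G''(S^1)$ are simply connected, so the map between them is $k$-connected by the relative Hurewicz theorem.

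Now let $A$ be $r$-connected with $r\ge1$. By Lemma~\ref{l:layers} the map $P_jA\to P_{j-1}A$ is $(jr+1)$-connected. Hence $\lim_jP_jA\to P_kA$ is $((k+1)r+1)$-connected. As $A\to P_kA$ is $k$-connected for all $k$, it follows that $A\simeq\lim_jP_jA$, which proves the estimate.
\end{proof}

\subsection{Proof of the main theorem}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The first two assertions of (1) are Proposition~\ref{p:embed}.

\emph{Part (2).} The adjunction $B\dashv R$ induces an adjunction between the stabilizations, in which both functors preserve colimits. On $\Si A$ its unit is given in level $i$ by the colimit over $m$ of the maps $\Omega^m\Sigma^{m+i}A\to\Omega^mRB\Sigma^{m+i}A$. These are equivalences, so the unit is an equivalence.

We next check that $R$ is conservative on spectrum objects $M$. If $c$ is a $j$-cell and $\sigma$ is the identity $n$-cell on $c$, then Lemma~\ref{l:identity} gives
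\begin{equation}\label{e:shift}
R_cM\simeq\Sigma^{n-j}R_\sigma M.
\end{equation}
So $RM=0$ implies $R_cM=0$ for all $c$. The spectrum $M_{\partial c}$ is a finite limit of values of $M$ at cells of lower dimension. By induction on the dimension all $M_c$ vanish, and $M=0$ by the Segal condition. Thus $R$ is an equivalence on stabilizations, and \eqref{e:stab} identifies its target.

The cotangent complex is $L_\CC=\Si(\CC\amalg\CC)$. For $\CC=\ast$, it corepresents $R_c$ for the unique $0$-cell $c$. By \eqref{e:shift} and Example~\ref{x:point}, it corresponds to $\bS[-n]$. For general $\CC$ we argue as in \cite{HNP19}. The functor $\CC\times-\colon\X(\ast)\to\X(\CC)$ preserves limits and colimits, so it sends $L_\ast$ to $L_\CC$. By \eqref{e:R} it corresponds to restriction along $\Tw_n(\CC)\to\Tw_n(\ast)$.

\emph{End of part (1).} The counit $BR\to\Id$ becomes an equivalence after composing with $R$. By \eqref{e:transport} and (2), it induces equivalences on all derivatives. It is therefore a $P_k$-equivalence for every $k$.

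\emph{Part (3).} Apply \eqref{e:transport} to $RB\simeq\Id$. It identifies the derivatives of the identity of $\X(\CC)$ with those of the identity of $\Alg_Q$, which are given by Theorem~\ref{t:operad}(1).

\emph{Part (4).} By Proposition~\ref{p:embed} we have $E=BA$ with $A$ an $r$-connected algebra. By \eqref{e:transport}, $RP_kE\simeq P_kA$. So the estimate is Theorem~\ref{t:operad}(2), and $E\to\lim_kP_kE$ becomes an equivalence after applying $R$.

By Lemma~\ref{l:detect}, it remains to see that $\lim_kP_kE$ is connected below $n$. The layer $D_kE$ is $\Oi$ of the spectrum object corresponding to $N_k(A)$. By Lemma~\ref{l:layers} and \eqref{e:shift}, $R_cD_kE$ is $kr$-connected for every cell $c$. Since $R_c$ preserves limits and $r\ge1$, the space $R_c\lim_kP_kE$ is connected.
\end{proof}

\begin{example}\label{x:sharp}
Let $\CC=D_n$, with top cell $\sigma$. For $X\in\cS_*$, let $D_n[X]$ be obtained from $D_n$ by replacing $\sigma$ with the space $X$ of parallel $n$-cells. The functor $D_n[-]$ is left adjoint to $R_\sigma$. Moreover $R_\sigma D_n[X]=X$, and the other relative fibers are contractible. By \eqref{e:transport}, the tower $R_\sigma P_kD_n[X]$ is the usual Taylor tower of $X$.

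If $X$ is acyclic and not contractible, this tower is trivial. So convergence fails for $r=0$. If $X=S^{r+1}\vee S^{r+1}$, the group $\pi_{(k+1)r+1}D_{k+1}X$ is rationally the weight $k+1$ part of a free graded Lie algebra on two generators, and so is nonzero. Hence the estimate in Theorem~\ref{t:main}(4) is optimal.
\end{example}

\subsection{The case of $(\infty,\omega)$-categories}\label{s:omega}

\begin{proof}[Proof of Theorem~\ref{t:omega}]
Put $\CC_\omega=\CC$ and $\X_n=\X(\CC_n)$ for $n\le\omega$. For $m\le n$, the core functor $\iota_{mn}\colon\X_n\to\X_m$ preserves limits and filtered colimits. Its left adjoint is $\ell_{mn}E=\CC_n\amalg_{\CC_m}E$. We have $\X_\omega=\lim_n\X_n$, and hence $\Sp(\X_\omega)=\lim_n\Sp(\X_n)$.

We first identify the functors in this limit. Write $\Theta_n=\Delta\wr\cdots\wr\Delta\wr\ast$ and $\Theta_{n+1}=\Delta\wr\cdots\wr\Delta\wr\Delta$. The functor $\ast\to\Delta$ with value $[0]$ induces $u$. The one with value $[1]$ induces a functor $\theta\mapsto\theta^+$, which turns each top cell into an $(n+1)$-cell. The maps $[0]\rightrightarrows[1]\to[0]$ give natural maps $\theta\rightrightarrows\theta^+\to\theta$.

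Send $x\colon\theta\to\CC_n$ to the composite $x^+\colon\theta^+\to\theta\to\CC_{n+1}$. This defines a functor $j\colon\Gamma(\CC_n)\to\Gamma(\CC_{n+1})$ over $\Fin_*$ which preserves inert maps. It induces a map of twisted cell operads, and a functor $j\colon\Tw_n(\CC_n)\to\Tw_{n+1}(\CC_{n+1})$ with $j(\sigma)=\id_\sigma$.

The cells of $\theta^+$ of dimension $\le n$ form two copies of $\theta$ glued along their cells of dimension $<n$. For $E\in\X_{n+1}$, formula \eqref{e:R} and (S1) therefore give
\[ RE(x^+)\simeq\fib\big(E_{x^+}\to E_x\times_{E_{x|\sk\theta}}E_x\big). \]
The fiber of the diagonal $E_x\to E_x\times_{E_{x|\sk\theta}}E_x$ is $\Omega(R\iota_{n,n+1}E)(x)$. So the map $E_x\to E_{x^+}$ induces a natural map of $\Gamma(\CC_n)$-monoids
\[ \Omega R\iota_{n,n+1}E\longrightarrow j^*RE. \]
At an $n$-cell this is the map of Lemma~\ref{l:identity}, so it is an equivalence on spectrum objects.

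Now identify $\Sp(\X_n)$ with $\Fun(\Tw_n(\CC_n),\Sp)$ by means of $\Sigma^nR$ in place of $R$. Then $\iota_{n,n+1}$ becomes $j^*$. Passing to the limit gives $\Sp(\X_\omega)\simeq\Fun(\Tw_\omega(\CC),\Sp)$.

Let $W_n$, for $n\le\omega$, be the kernel of $\partial_k$ on $\X_n$ in these coordinates. For finite $n$ the change of coordinates suspends the output $n$ times and desuspends each of the $k$ inputs $n$ times. By Theorem~\ref{t:main}(3),
\[ W_n\simeq\Sigma^{-n\rho_k}\Prim_k\big(\Tw_n^\otimes(\CC_n)\big). \]
On stabilizations $\iota_{mn}$ is restriction, so $\ell_{mn}$ is left Kan extension and sends $h_\sigma$ to the representable at the image of $\sigma$. By \eqref{e:transport}, the kernel of $\partial_k(\iota_{mn}\ell_{mn})$ is the restriction of $W_n$ to $\Tw_m(\CC_m)$. The units $\Id\to\iota_{mn}\ell_{mn}$ thus give compatible maps from $W_m$ to the restriction of $W_n$. These are the transition maps in the statement.

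Finally, $\CC=\colim_n\CC_n$, the inclusions $\Cat_n\subseteq\Cat_\omega$ preserve colimits, and cores preserve filtered colimits. Therefore
\[ \iota_{m\omega}\ell_{m\omega}\simeq\colim_{m\le n<\omega}\iota_{mn}\ell_{mn}. \]
Taking $k$-th derivatives gives $W_\omega\simeq\colim_nW_n$ over each $\Tw_m(\CC_m)$, compatibly in $m$. These $\infty$-categories have colimit $\Tw_\omega(\CC)$, so the proof is complete.
\end{proof}

\begin{rem}
If $\CC$ is an $(\infty,m)$-category, then $\ell_{mn}$ is fully faithful, and the colimit in Theorem~\ref{t:omega} is constant from the $m$-th term on.
\end{rem}

\section{Application: the derivatives at a poset}\label{s:posets}

Let $\CC$ be a poset, viewed as an $(\infty,1)$-category. Fix an arrow $f=(a\le b)$ and non-identity arrows $f_i=(a_i<b_i)$ with $a\le a_i$ and $b_i\le b$, for $i=1,\dots,k$. Their \textbf{overlap graph} $\Lambda$ has vertex set $K$, and two distinct vertices $i,j$ are adjacent unless $b_i\le a_j$ or $b_j\le a_i$.

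\begin{pro}
The kernel of $\partial_k$ at $(f_1,\dots,f_k;f)$ is a sum of $c(\Lambda)$ copies of $\bS[1-k]$, where $c(\Lambda)$ is the absolute value of the linear coefficient of the chromatic polynomial of $\Lambda$.
\end{pro}
\begin{proof}
By Example~\ref{x:one}, the space $Q((f_i)_{i\in S};f)$ is a point if $S$ contains no edge of $\Lambda$, and is empty otherwise. So the diagram $Z$ in \eqref{e:prim} has value $\bS$ at the partitions in which no block contains an edge, and is zero elsewhere. The case $k=1$ is clear.

For $k\ge2$ the constant diagram $\bS$ has zero total fiber, since the nontrivial partitions have a terminal object. This settles the case without edges. Otherwise, let $V$ be the poset of partitions $\pi\ne\{K\}$ in which some block contains an edge. The cofiber of $Z\to\bS$ is right Kan extended from the constant diagram on $V\cup\{\{K\}\}$. It follows that $\tfib Z$ is the double desuspension of the cofiber of $\bS\to\bS^{|V|}$.

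Splitting each block into the connected components of the induced subgraph retracts $V$ onto the subposet $V'$ of partitions with connected blocks. If $\Lambda$ is disconnected, then $V'$ has an initial object and $c(\Lambda)=0$.

If $\Lambda$ is connected, then $V'$ is the proper part of the bond lattice of $\Lambda$, a geometric lattice of rank $k-1$. It is therefore a wedge of $(k-3)$-spheres, whose number is the absolute value of the M\"obius invariant \cite{Bjo80}. That invariant is the linear coefficient of the chromatic polynomial \cite{Rot64}. Dualizing and desuspending twice gives the result.
\end{proof}

If all the $f_i$ overlap, we get $(k-1)!$ spheres, as for the identity functor of spaces. If $k=2$ and $f_1,f_2$ do not overlap, the kernel vanishes. By contrast, $\Fun(\Tw_1(\CC),\cS_*)$ has the same stabilization as $\X(\CC)$, but its tower is computed pointwise and always gives $(k-1)!$ spheres here. So the second derivative already distinguishes $\X(\CC)$ from diagrams of spaces on the twisted arrow category. For related calculations with polyhedral products, see \cite{BT24}.

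\section{Cross effects and primitives}\label{s:primitives}

We now prove Proposition~\ref{p:primitives}. Call a diagram $Z\colon\Pi_k\to\Sp$ \textbf{coinduced from $\pi_0$} if it is right Kan extended from $\{\pi_0\}$. This means that $Z(\pi)=0$ unless $\pi_0$ refines $\pi$, and that the maps between the remaining values are equivalences. If $\pi_0\ne\{K\}$, then $Z(\{K\})$ and $\lim_{\pi\ne\{K\}}Z(\pi)$ are both equivalent to $Z(\pi_0)$, so $\tfib Z=0$. If $\pi_0=\{K\}$, then $\tfib Z=Z(\{K\})$.

\begin{proof}[Proof of Proposition~\ref{p:primitives}]
By (L1) we may restrict attention to tuples $X$ of simply connected spaces. We show that $\lambda$ inverts the map
\[ \Si\cre G\longrightarrow\cP G, \]
which is natural in $G$.

\emph{Reduction to loop spaces.} The functor $G$ is the geometric realization of the bar construction $(\Omega G)^\bullet$. The construction $\cP$ commutes with geometric realizations, because finite products of spaces, the functor $\Si$ and finite limits of spectra all do.

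The space $\cre G(X)$ is an iterated fiber of maps with sections, so its homotopy groups inject into those of $G(X)$. In particular it is connected. It is therefore the realization of $(\Omega\cre G)^\bullet=\cre((\Omega G)^\bullet)$.

Since $\lambda$ preserves colimits, it suffices to treat the functors $(\Omega G)^p=\Omega(G^p)$. So we may assume that $G$ is the loop space of a functor, and that it has connected values.

\emph{Splitting.} For nonempty $S\subseteq K$, let $G^S(X)$ be the total fiber of the cube $T\mapsto G(X_T)$ indexed by the subsets $T\subseteq S$. It depends only on the variables in $S$, and it is contractible if one of them is a point. We have $G^K=\cre G$, and there are natural maps $G^S(X)\to G(X_S)\to G(X)$. Order the subsets $S$ and multiply loops to obtain a natural map
\[ \prod_{\emptyset\ne S\subseteq K}G^S\longrightarrow G. \]

This map is an equivalence. Indeed, the retractions $X\to X_{K\smallsetminus\{i\}}\to X$ induce commuting idempotents $e_i$ on the abelian group $\pi_jG(X)$, for $j\ge1$. The group $\pi_jG^S(X)$ is the summand on which $e_i=0$ for $i\in S$ and $e_i=1$ for $i\notin S$. The summand for $S=\emptyset$ is $\pi_jG(\ast,\dots,\ast)=0$.

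The equivalence is natural in $X$, so it identifies the $\Pi_k$-diagram $G_\pi$ with $\prod_S(G^S)_\pi$. Here $(G^S)_\pi$ is $G^S$ if $S$ lies in a block of $\pi$, and is a point otherwise. The natural stable splitting of a product of pointed spaces now gives a splitting of diagrams
\[ \Si G_\pi\simeq\bigoplus_{\U}Z_\U(\pi),\qquad Z_\U(\pi)=\bigotimes_{S\in\U}\Si(G^S)_\pi, \]
where $\U$ runs over the nonempty collections of nonempty subsets of $K$.

\emph{The summands.} Let $\pi_\U$ be the finest partition such that every member of $\U$ lies in a block. The diagram $Z_\U$ is coinduced from $\pi_\U$. Hence
\[ \cP G\simeq\bigoplus_{\U\,:\,\pi_\U=\{K\}}\ \bigotimes_{S\in\U}\Si G^S, \]
and our map is the inclusion of the summand $\U=\{K\}$.

Consider any other $\U$ with $\pi_\U=\{K\}$. Its members cannot be pairwise disjoint, since they would then be blocks of $\pi_\U$. So two distinct members share an element $i$. The corresponding two tensor factors both vanish when $X_i=\ast$, and $\lambda$ kills this summand by (L2).
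\end{proof}

\end{document}
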